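\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Brendle's Sobolev inequality by double counting]{Brendle's Sobolev inequality for submanifolds by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brendle's Sobolev inequality for submanifolds of Euclidean space, in every dimension and codimension. After solving a linear Neumann problem, we estimate the measure of one subset of the product of the submanifold with the unit sphere in two ways. The constant comes from Archimedes' theorem on projections of the sphere. The same count identifies the case of equality in codimension $2$.
\end{abstract}

\maketitle

\section{Introduction}

A minimal hypersurface in $\mathbb{R}^{n+1}$ obeys the same isoperimetric inequality as a domain in $\mathbb{R}^n$. Brendle \cite{Brendle} established this in 2019 as a consequence of the following Sobolev inequality. The purpose of this note is to simplify its proof. Throughout, $n \geq 2$, and $B^k$ and $S^{k-1}$ are the unit ball and the unit sphere in $\mathbb{R}^k$.

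\begin{theorem}[Brendle \cite{Brendle}]
\label{main}
Suppose that $m \geq 2$ and that $\Sigma \subset \mathbb{R}^{n+m}$ is a compact submanifold of dimension $n$, with mean curvature vector $H$ and with boundary $\partial \Sigma$, which may be empty. Every smooth function $f>0$ on $\Sigma$ satisfies
\[\int_\Sigma \sqrt{|\nabla f|^2 + f^2 \, |H|^2} + \int_{\partial \Sigma} f \geq n \, \Big ( \frac{(n+m) \, |B^{n+m}|}{m \, |B^m|} \Big )^{\frac{1}{n}} \, \Big ( \int_\Sigma f^{\frac{n}{n-1}} \Big )^{\frac{n-1}{n}}.\]
\end{theorem}

The quotient on the right is $|S^{n+m-1}|/|S^{m-1}|$, and this is the form in which it will arise. Since $|S^{n+1}| = 2\pi \, |B^n|$, the case $m=2$ has the Euclidean constant.

\begin{corollary}[Brendle \cite{Brendle}]
\label{sharp}
For $\Sigma$ and $f$ as above and $m=2$,
\[\int_\Sigma \sqrt{|\nabla f|^2 + f^2 \, |H|^2} + \int_{\partial \Sigma} f \geq n \, |B^n|^{\frac{1}{n}} \, \Big ( \int_\Sigma f^{\frac{n}{n-1}} \Big )^{\frac{n-1}{n}}.\]
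\end{corollary}

Our argument also recovers the rigidity statement.

\begin{theorem}[Brendle \cite{Brendle}]
\label{rigidity}
Equality in Corollary \ref{sharp} forces $\Sigma$ to be a round ball in an affine $n$-plane and $f$ to be constant.
\end{theorem}

Hypersurfaces are covered through the inclusion $\mathbb{R}^{n+1} \subset \mathbb{R}^{n+2}$. Taking $f=1$ gives $|\partial \Sigma| \geq n \, |B^n|^{\frac{1}{n}} \, |\Sigma|^{\frac{n-1}{n}}$ for minimal submanifolds of codimension $1$ or $2$.

This last inequality goes back to Carleman \cite{Carleman} for minimal disks, and Almgren \cite{Almgren} proved it for area minimizers of any dimension and codimension. Sobolev inequalities on general submanifolds, with smaller constants, are due to Allard \cite{Allard} and to Michael and Simon \cite{Michael-Simon}; Castillon \cite{Castillon} later derived one by optimal transport.

Brendle's proof of Theorem \ref{main}, presented again in the survey \cite{Brendle-survey}, builds on the Alexandrov-Bakelman-Pucci method of Cabr\'e \cite{Cabre} and Trudinger \cite{Trudinger}. It solves a Neumann problem, uses the solution to map a contact set in the normal bundle onto $B^{n+m}$, computes the Jacobian of this map, and applies the area formula over annuli which shrink to the unit sphere. Brendle and Eichmair \cite{Brendle-Eichmair} gave a longer proof for $f=1$, based on Kantorovich duality and Alexandrov's theorem on second derivatives. Versions for varifolds appear in \cite{Gaudet}, \cite{Santilli}, \cite{Tsiamis}. Han and Xu \cite{Han-Xu} combined Brendle's map with a finer study of its contact set and obtained the Euclidean constant in codimensions $3$ and $4$. We do not reprove that improvement.

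We keep the opening of Brendle's proof: the Neumann solution $u$, and the trace and determinant bounds at a minimum of $w_\xi = u - \langle x,\xi \rangle$. What is new is the passage from there to the inequality. We consider the set
\[\{(x,\xi) \in \Sigma \times S^{n+m-1}: |\nabla w_\xi(x)| < \varepsilon\},\]
with the weight $f^{\frac{n}{n-1}}$ on $\Sigma$. For almost every fixed $\xi$, its slice has measure at least $(1-o(1)) \, |B^n| \, \varepsilon^n$, by Taylor expansion at a single point. For every fixed $x$, its slice has measure at most $|S^{m-1}| \, |B^n| \, \varepsilon^n$, by Archimedes' theorem. Fubini's theorem then gives the result. Thus we differentiate only in $x$, and no map between $(n+m)$-dimensional spaces is needed. The contact set in the normal bundle, the Jacobian computation, the area formula, and the estimates on annuli all drop out, and the second fundamental form does not occur in the proof of Theorem \ref{main}.

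Both slice estimates are classical in other settings. The first is the easy half of Kac's formula for counting zeros \cite{Kac}, which underlies the Kac-Rice method (see \cite{Azais-Wschebor}). The second is the device that solves Tarski's plank problem for a disk (see \cite{Bezdek}).

\section{Proof of Theorem \ref{main}}
\label{proof.main}

The operators $\nabla$, $D^2$, $\Delta$, $\operatorname{div}$ are those of the induced metric $g$ on $\Sigma$, and $\eta$ is the outward unit co-normal along $\partial \Sigma$. We write $S = S^{n+m-1}$ and
\[\rho = f^{\frac{n}{n-1}}, \qquad Y = \nabla f + fH.\]
As $H$ is normal to $\Sigma$, we have $|Y|^2 = |\nabla f|^2 + f^2 \, |H|^2$. The position vector satisfies $\Delta x = H$, so $\operatorname{div}(f \, \nabla \langle x,\xi \rangle) = \langle Y,\xi \rangle$ for every fixed vector $\xi$.

Assume for now that $\Sigma$ is connected. The left side of the desired inequality is positive: if $\partial \Sigma$ is empty, then $H \neq 0$ at a maximum point of $|x|^2$. After multiplying $f$ by a positive constant, we therefore have
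\begin{equation}
\label{normalization}
\int_\Sigma |Y| + \int_{\partial \Sigma} f = n \int_\Sigma \rho,
\end{equation}
and the assertion becomes
\begin{equation}
\label{goal}
|S| \leq |S^{m-1}| \int_\Sigma \rho.
\end{equation}

We use one standard fact from linear elliptic theory (cf. \cite{Gilbarg-Trudinger}, Section 6.7). If $h$ is Lipschitz on the compact connected manifold $\Sigma$ and $\int_\Sigma h = \int_{\partial \Sigma} f$, then there is a function $u \in C^2(\Sigma)$ with $\operatorname{div}(f \, \nabla u) = h$ on $\Sigma$ and $\langle \nabla u,\eta \rangle = 1$ on $\partial \Sigma$. By (\ref{normalization}), we may take $h = n\rho - |Y|$. For $\xi \in S$, the function $w_\xi(x) = u(x) - \langle x,\xi \rangle$ then satisfies
\begin{equation}
\label{supersolution}
\operatorname{div}(f \, \nabla w_\xi) = n\rho - |Y| - \langle Y,\xi \rangle \leq n\rho.
\end{equation}

\begin{lemma}
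\label{minimum}
For almost every $\xi \in S$, the function $w_\xi$ has an interior critical point at which $D^2 w_\xi \geq 0$ and $\Delta w_\xi \leq n \, f^{\frac{1}{n-1}}$. In particular, $0 \leq \det D^2 w_\xi \leq \rho$ at that point.
\end{lemma}

\textbf{Proof.}
The set $\eta(\partial \Sigma)$ is a smooth image of an $(n-1)$-manifold, so it has measure zero in $S$. For $\xi$ outside this set, $\langle \nabla w_\xi,\eta \rangle = 1 - \langle \xi,\eta \rangle > 0$ along $\partial \Sigma$, and a minimum point of $w_\xi$ must be interior. There $\nabla w_\xi = 0$ and $D^2 w_\xi \geq 0$, and (\ref{supersolution}) reads $f \, \Delta w_\xi \leq n\rho$. The last claim follows from $\det D^2 w_\xi \leq (\frac{1}{n} \Delta w_\xi)^n$. \qed

\begin{lemma}
\label{Kac}
Let $\bar{x}$ be an interior critical point of $w \in C^2(\Sigma)$, and let $\varphi$ be a positive continuous function on $\Sigma$. Then
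\[\liminf_{\varepsilon \to 0} \frac{1}{|B^n| \, \varepsilon^n} \int_{\{|\nabla w| < \varepsilon\}} \varphi \geq \frac{\varphi(\bar{x})}{|\det D^2 w(\bar{x})|},\]
where the right side is $+\infty$ if the determinant vanishes.
\end{lemma}

\textbf{Proof.}
Take coordinates $\{|z|<\delta\}$ centered at $\bar{x}$ with $g_{ij}(0) = \delta_{ij}$, and let $Q$ be the matrix of $D^2 w(\bar{x})$. Rescaling the coordinates gives
\[\varepsilon^{-n} \int_{\{|\nabla w| < \varepsilon\}} \varphi \geq \int_{\{z: \, |\varepsilon z| < \delta, \, |\nabla w|(\varepsilon z) < \varepsilon\}} (\varphi \, \sqrt{\det g})(\varepsilon z) \, dz.\]
Since $\varepsilon^{-1} \, |\nabla w|(\varepsilon z) \to |Qz|$, each $z$ with $|Qz|<1$ lies in the domain of the last integral once $\varepsilon$ is small. These $z$ form a set of volume $|B^n|/|\det Q|$, and Fatou's lemma applies. \qed

\begin{lemma}
\label{Archimedes}
For each $x \in \Sigma$ and each $\varepsilon>0$,
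\[|\{\xi \in S: |\nabla w_\xi(x)| < \varepsilon\}| \leq |S^{m-1}| \, |B^n| \, \varepsilon^n.\]
\end{lemma}

\textbf{Proof.}
Apart from a null set, $S$ is parametrized by $\xi = p + r\theta$, where $p \in T_x \Sigma$, $|p|<1$, $r = \sqrt{1-|p|^2}$, and $\theta$ is a unit vector normal to $T_x \Sigma$. The metric of $S$ is $(|dp|^2 + dr^2) + r^2 \, |d\theta|^2$. The part in parentheses has volume element $\sqrt{1+|p|^2/r^2} \, dp = r^{-1} \, dp$. This yields Archimedes' formula
\begin{equation}
\label{volume.element}
d\xi = r^{m-2} \, dp \, d\theta.
\end{equation}
Now $r^{m-2} \leq 1$ because $m \geq 2$. Moreover, $\nabla w_\xi(x) = \nabla u(x) - p$, so the condition $|\nabla w_\xi(x)|<\varepsilon$ confines $p$ to a ball of radius $\varepsilon$. \qed \\

By Lemmas \ref{minimum} and \ref{Kac},
\[\liminf_{\varepsilon \to 0} \frac{1}{|B^n| \, \varepsilon^n} \int_{\{|\nabla w_\xi| < \varepsilon\}} \rho \geq 1\]
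for almost every $\xi \in S$. We integrate over $S$ and apply Fatou's lemma, Fubini's theorem, and Lemma \ref{Archimedes}:
\[|S| \leq \liminf_{\varepsilon \to 0} \int_\Sigma \frac{|\{\xi \in S: |\nabla w_\xi(x)| < \varepsilon\}|}{|B^n| \, \varepsilon^n} \, \rho(x) \, d\text{\rm vol}(x) \leq |S^{m-1}| \int_\Sigma \rho.\]
This is (\ref{goal}), so the theorem holds for connected $\Sigma$.

If $\Sigma$ has several components, we add their inequalities. Since $\sum_i a_i^{\frac{n-1}{n}} > (\sum_i a_i)^{\frac{n-1}{n}}$ for two or more positive numbers $a_i$, the theorem holds in this case too, with strict inequality. \qed

\section{Proof of Theorem \ref{rigidity}}

Let $m=2$ and assume equality. By the last paragraph, $\Sigma$ is connected. We normalize $f$ by (\ref{normalization}) and keep the notation of Section \ref{proof.main}. Equality then means that
\begin{equation}
\label{equality}
\int_\Sigma \rho = |B^n| = \frac{|S|}{2\pi}.
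\end{equation}

\begin{lemma}
\label{Hessian}
For almost every $x \in \Sigma$, we have $|\nabla u(x)|<1$, and $D^2 w_\xi(x) = f(x)^{\frac{1}{n-1}} \, g$ for every $\xi \in S$ whose tangential part at $x$ is $\nabla u(x)$.
\end{lemma}

\textbf{Proof.}
We repeat the count with an extra weight. Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $f^{-\frac{1}{n-1}} \, D^2 w_\xi$ at $x$, and put
\[\chi(x,\xi) = \max \Big \{ \frac{1}{2}, \, \prod_{i=1}^n (\kappa_i)_+ \, e^{1-\kappa_i} \Big \}.\]
This function is continuous on $\Sigma \times S$. Since $t_+ \, e^{1-t} \leq 1$ with equality only at $t=1$, we have $\frac{1}{2} \leq \chi \leq 1$, and $\chi=1$ only if all $\kappa_i$ equal $1$.

At the point given by Lemma \ref{minimum}, the $\kappa_i$ are nonnegative with sum at most $n$. Hence $\chi \geq \prod_i \kappa_i$ there, that is, $\chi \rho \geq \det D^2 w_\xi$. Lemma \ref{Kac} with $\varphi = \chi(\cdot,\xi) \, \rho$, followed by the theorems of Fatou and Fubini, gives
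\[|S| \leq \liminf_{\varepsilon \to 0} \int_\Sigma \rho \, G_\varepsilon, \qquad G_\varepsilon(x) := \frac{1}{|B^n| \, \varepsilon^n} \int_{\{\xi \in S: \, |\nabla w_\xi(x)| < \varepsilon\}} \chi(x,\xi) \, d\xi.\]
By Lemma \ref{Archimedes}, $G_\varepsilon \leq 2\pi$. In view of (\ref{equality}), it follows that $G_\varepsilon \to 2\pi$ in $L^1(\Sigma)$, and hence almost everywhere along a sequence $\varepsilon \to 0$.

Fix a point $x$ of convergence. For $m=2$, formula (\ref{volume.element}) says that $d\xi = dp \, d\theta$. If $|\nabla u(x)| \geq 1$, then at most half of the ball $\{|p-\nabla u(x)|<\varepsilon\}$ lies in $\{|p|<1\}$, and so $G_\varepsilon(x) \leq \pi$ for all $\varepsilon$. Therefore $|\nabla u(x)|<1$, and
\[2\pi = \lim_{\varepsilon \to 0} G_\varepsilon(x) = \int_{S^1} \chi \Big ( x,\nabla u(x) + \sqrt{1-|\nabla u(x)|^2} \, \theta \Big ) \, d\theta.\]
The integrand is continuous and at most $1$, so it is identically $1$. \qed \\

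From here we conclude as in \cite{Brendle}. With $I\!I$ denoting the second fundamental form, $D^2 w_\xi = D^2 u - \langle I\!I,\xi \rangle$. Let $x$ be as in Lemma \ref{Hessian}, and take $\xi = \nabla u(x) \pm y$, where $y$ is any normal vector of length $\sqrt{1-|\nabla u(x)|^2} > 0$. Comparing the two signs shows that $I\!I = 0$ and $D^2 u = f^{\frac{1}{n-1}} \, g$ at $x$. The equation for $u$ then reduces to $\langle \nabla f,\nabla u \rangle = -|\nabla f|$ at $x$, which forces $\nabla f(x) = 0$ because $|\nabla u(x)|<1$. By continuity,
\[I\!I = 0, \qquad \nabla f = 0, \qquad D^2 u = f^{\frac{1}{n-1}} \, g, \qquad |\nabla u| \leq 1\]
on all of $\Sigma$.

Being connected, $\Sigma$ lies in an affine $n$-plane $P$, and $\lambda = f^{\frac{1}{n-1}}$ is a constant. Consequently $\nabla u = \lambda \, (x-x_0)$ for some $x_0 \in P$, and $\Sigma$ is a closed subset of the closed ball in $P$ with center $x_0$ and radius $\lambda^{-1}$. By (\ref{equality}), $|\Sigma| = \lambda^{-n} \, |B^n|$, so $\Sigma$ is the whole ball. \qed

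\begin{thebibliography}{99}

\bibitem{Allard}
W.~Allard, \textit{On the first variation of a varifold,} Ann. of Math. 95, 417--491 (1972)

\bibitem{Almgren}
F.~Almgren, \textit{Optimal isoperimetric inequalities,} Indiana Univ. Math. J. 35, 451--547 (1986)

\bibitem{Azais-Wschebor}
J.-M.~Aza\"{\i}s and M.~Wschebor, \textit{Level sets and extrema of random processes and fields,} Wiley, 2009

\bibitem{Bezdek}
K.~Bezdek, \textit{Tarski's plank problem revisited,} arXiv:0903.4637

\bibitem{Brendle}
S.~Brendle, \textit{The isoperimetric inequality for a minimal submanifold in Euclidean space,} J. Amer. Math. Soc. 34, 595--603 (2021)

\bibitem{Brendle-survey}
S.~Brendle, \textit{Geometric inequalities and the Alexandrov-Bakelman-Pucci technique,} arXiv:2603.12025

\bibitem{Brendle-Eichmair}
S.~Brendle and M.~Eichmair, \textit{Proof of the Michael-Simon-Sobolev inequality using optimal transport,} J. Reine Angew. Math. 804, 1--10 (2023)

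\bibitem{Cabre}
X.~Cabr\'e, \textit{Elliptic PDEs in probability and geometry: symmetry and regularity of solutions,} Discrete Contin. Dyn. Syst. 20, 425--457 (2008)

\bibitem{Carleman}
T.~Carleman, \textit{Zur Theorie der Minimalfl\"achen,} Math. Z. 9, 154--160 (1921)

\bibitem{Castillon}
P.~Castillon, \textit{Submanifolds, isoperimetric inequalities and optimal transportation,} J. Funct. Anal. 259, 79--103 (2010)

\bibitem{Gaudet}
M.~Gaudet, \textit{Alexandrov's theorem for integral varifolds and applications to geometric inequalities,} arXiv:2609.20628

\bibitem{Gilbarg-Trudinger}
D.~Gilbarg and N.~Trudinger, \textit{Elliptic partial differential equations of second order,} Springer, 2001

\bibitem{Han-Xu}
B.-X.~Han and Z.-F.~Xu, \textit{Optimal transport and the ABP method in higher codimension,} arXiv:2608.27248

\bibitem{Kac}
M.~Kac, \textit{On the average number of real roots of a random algebraic equation,} Bull. Amer. Math. Soc. 49, 314--320 (1943)

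\bibitem{Michael-Simon}
J.~Michael and L.~Simon, \textit{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb{R}^n$,} Comm. Pure Appl. Math. 26, 361--379 (1973)

\bibitem{Santilli}
M.~Santilli, \textit{The optimal isoperimetric inequality for varifolds,} arXiv:2609.24716

\bibitem{Trudinger}
N.~Trudinger, \textit{Isoperimetric inequalities for quermassintegrals,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11, 411--425 (1994)

\bibitem{Tsiamis}
R.~Tsiamis, \textit{The sharp isoperimetric inequality for varifolds in codimension two,} arXiv:2609.22447

\end{thebibliography}

\end{document}
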